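\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{teorema}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{utv}{Proposition}
\newcommand{\Sym}{{\rm Sym}}

\title{A short proof of the asymptotics for transversals in iterated groups and quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-iterated quasigroup $G[d]$ multiplies $d+1$ elements of a binary quasigroup $G$ from left to right. Taranenko proved that for a group $G$ of order $n$ the number of transversals in $G[d]$, when nonzero, is $\frac{n!}{|G'|n^{n-1}}\cdot n!^d(1+o(1))$ as $d\to\infty$. We deduce this theorem from two identities in the group $G^n$ and an elementary averaging lemma.

The same lemma gives her theorems on transversals and near transversals in arbitrary iterated quasigroups. In addition, we identify the constant that these theorems leave undetermined.
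\end{abstract}

\section{Introduction}

The Cayley table of a binary quasigroup of order $n$ is a \textit{latin square}, and that of a multiary quasigroup is a \textit{latin hypercube}. A \textit{diagonal} of such a table is a set of $n$ cells, no two of which agree in any coordinate. It is a \textit{transversal} if it carries $n$ distinct symbols, and a \textit{near transversal} if it carries at least $n-1$.

Ryser's conjecture predicts a transversal in each latin square of odd order, and Brualdi's conjecture predicts a near transversal in each latin square (see the survey~\cite{wanless}). For groups, the existence of transversals is settled. A finite group satisfies the \textit{Hall--Paige condition} if its Sylow $2$-subgroups are trivial or non-cyclic. The following statement was conjectured in~\cite{HP} and proved by Wilcox~\cite{wilcox}, Evans~\cite{evans}, and Bray~\cite{bray}.

\begin{teorema}[Hall--Paige conjecture]\label{HPth}
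If a finite group satisfies the Hall--Paige condition, then its Cayley table has a transversal.
\end{teorema}

Eberhard, Manners, and Mrazovi\'c~\cite{EMM} counted these transversals asymptotically for groups of large order. Here the order is fixed and the dimension grows. For a binary quasigroup $(G,*)$, the \textit{$d$-iterated quasigroup} is
$$G[d](x_0,\ldots,x_d)=(\cdots((x_0*x_1)*x_2)*\cdots)*x_d .$$
Let $T(d)$ and $N(d)$ be the numbers of transversals and near transversals in its Cayley table. Taranenko~\cite{T1} showed that the nonzero values of $T(d)$ are asymptotic to a constant multiple of $n!^d$. In~\cite[Theorems 3--5]{T2} she obtained the following three theorems, which we reprove.

\begin{teorema}\label{groupth}
Let $G$ be a group of order $n$ with commutator subgroup $G'$.
\begin{itemize}
\item Under the Hall--Paige condition, $T(d)>0$ for every $d$.
\item If the condition fails, then $T(d)>0$ exactly when $d$ is even.
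\end{itemize}
As $d\to\infty$ through the values with $T(d)>0$,
$$T(d)=\frac{n!}{|G'|n^{n-1}}\cdot n!^d(1+o(1)).$$
\end{teorema}

\begin{teorema}\label{quasith}
Let $G$ be a binary quasigroup of order $n$. Either $T(d)>0$ for all large $d$, or $T(d)>0$ exactly when $d$ is even. For some integer $r=r(G)$ with $1\le r\le n$,
$$T(d)=\frac{n!}{rn^{n-1}}\cdot n!^d(1+o(1))$$
as $d\to\infty$ through the values with $T(d)>0$. For a loop $G$ with commutator subloop $G'$ we have $r\le |G'|$.
\end{teorema}

\begin{teorema}\label{nearth}
Let $G$ be a binary quasigroup of order $n$. Then $N(d)>0$ for all large $d$, and for all $d$ if Brualdi's conjecture holds for $G$. As $d\to\infty$,
$$N(d)=c(G,d)\frac{n!}{rn^{n-1}}\cdot n!^d(1+o(1)),$$
where $c(G,d)=\frac n2(r-1)+1$ if $T(d)>0$ and $c(G,d)=\frac n2 r$ if $T(d)=0$. Here $r$ is the integer from Theorem~\ref{quasith}, so $r=|G'|$ for groups.
\end{teorema}

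The only earlier proof that we know is the one in~\cite{T2}. It applies Perron--Frobenius theory to a transition matrix of order $n^n$ and studies the irreducible blocks and their cyclic classes by inductive reductions of tuples to canonical forms. To find the sizes of these classes, it uses the D\'enes--Hermann theorem~\cite{DH} on products of all elements of a group and results of Pula~\cite{pula} on loops.

We replace this analysis by the computation of one subgroup. For a group $G$, the products of two permutations generate the kernel of the natural map $G^n\to G/G'$ (Lemma~\ref{generate}). A long random product of permutations is then almost uniform on a coset of this kernel (Lemma~\ref{mixing}), and this gives the formula of Theorem~\ref{groupth}. For a quasigroup we multiply right translations instead of elements.

Two outside results are used, both only for the existence claims of Theorem~\ref{groupth}. One is Burnside's normal complement theorem. The other is Theorem~\ref{HPth}, which is itself the case $d=1$ of the first claim and is quoted in~\cite{T2} as well. We need it only for small odd $d$.

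Our approach also yields the value of $r(G)$, which was left open in~\cite{T2}. Let $M$ be the permutation group generated by the \textit{right translations} $R_y\colon x\mapsto x*y$. The \textit{displacement group} $D$ is the smallest normal subgroup of $M$ containing all $R_x^{-1}R_y$ (cf.~\cite{BS}).

\begin{teorema}\label{rth}
For every finite binary quasigroup $G$, each orbit of the commutator subgroup $D'$ on $G$ has length $r(G)$. In particular, $r(G)$ divides $|G|$, and $r(G)=|G'|$ for every loop.
\end{teorema}

Theorem~\ref{rth} is a supplement and plays no part in the other proofs.

\section{Main definitions and preliminaries}

Throughout, $G$ is a fixed binary quasigroup of order $n\ge2$ (the case $n=1$ is trivial). Tuples $V=(v_1,\ldots,v_n)\in G^n$ are multiplied entrywise. We keep the terminology of~\cite{T2}. A tuple with distinct entries is a \textit{permutation}, $\mathcal W$ is the set of all $n!$ permutations, and $\mathbb W$ is a fixed one. A \textit{$U$-diagonal of type $V$} in $G[d]$ is a sequence of permutations $(W_1,\ldots,W_d)$ with
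$$(\cdots((U*W_1)*W_2)*\cdots)*W_d=V.$$
The number of such sequences is denoted by $T_{U,V}(d)$.

List the cells of a diagonal of $G[d]$ so that their first coordinates form $\mathbb W$. Then the other coordinates form a $\mathbb W$-diagonal, whose type is the list of symbols. So $T(d)$ is the sum of $T_{\mathbb W,V}(d)$ over $V\in\mathcal W$, and $N(d)$ is the same sum over all $V$ with at least $n-1$ distinct entries.

We first recall an observation from~\cite{T1,T2}.

\begin{lemma}\label{twosteps}
For every $W\in\mathcal W$ we have $T_{\mathbb W,W}(2)>0$. Consequently, $T_{\mathbb W,V}(d)>0$ implies $T_{\mathbb W,V}(d+2)>0$, and $T(d)>0$ for all even $d$.
\end{lemma}

\begin{proof}
Take any $u\in G$ and solve $\mathbb W*W_1=(u,\ldots,u)$ and $(u,\ldots,u)*W_2=W$. By cancellation, $W_1$ and $W_2$ are permutations. For $W=\mathbb W$, this pair can be placed in front of any $\mathbb W$-diagonal without changing its type.
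\end{proof}

\subsection{Long products in a finite group}

For a subset $S$ of a group, let $S^{(d)}$ be the set of products $s_1\cdots s_d$ with $s_i\in S$. The next lemma is a finite form of the classical Kawada--It\^o theorem~\cite{KI}. We include its proof, which is Doeblin's averaging argument.

\begin{lemma}\label{mixing}
Let $S$ be a subset of a finite group with $1\in S^{(m)}$ for some $m\ge1$, and let $H$ be the subgroup generated by $S^{(m)}$. Then $S^{(d)}\subseteq s^dH=Hs^d$ for all $s\in S$ and $d\ge0$. As $d\to\infty$, each element of this coset has $\frac{|S|^d}{|H|}(1+o(1))$ representations as a product of $d$ elements of $S$.
\end{lemma}

\begin{proof}
The union of the chain $S^{(m)}\subseteq S^{(2m)}\subseteq\cdots$ is closed under multiplication, so $H=S^{(l)}$ for some positive multiple $l$ of $m$. The set $S^{(d+l)}$ therefore contains $S^{(d)}$, $s^dH$, and $Hs^d$. It has at most $|H|$ elements, because multiplication by $s^{(m-1)d}$ maps it into $H$. This proves the first claim.

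Let $p_d(x)$ be the proportion of sequences of $d$ elements of $S$ with product $x$, and put $\varepsilon=\min_{h\in H}p_l(h)>0$. The function $f_d=p_d-1/|H|$ on the coset $s^dH=s^{d+l}H$ has sum zero. Hence for $x$ in this coset
$$f_{d+l}(x)=\sum_{h\in H}f_d(xh^{-1})\,p_l(h)=\sum_{h\in H}f_d(xh^{-1})\,(p_l(h)-\varepsilon).$$
Thus $\max|f_{d+l}|\le(1-\varepsilon|H|)\max|f_d|$, and so $\max|f_d|\to0$.
\end{proof}

\section{Diagonals in iterated groups}\label{groupsec}

In this section $G$ is a group with identity $e$. Consider the surjective homomorphism
$$\Pi\colon G^n\to G/G',\qquad \Pi(V)=v_1\cdots v_nG'.$$
Its kernel $K$ has order $|G'|n^{n-1}$. All permutations have the same image under $\Pi$, which we call $\sigma$. The entrywise inverse of a permutation is a permutation, so $1\in\mathcal W^{(2)}$ and $\sigma^2=1$.

The subgroup $K$ appears in the heuristic of~\cite[Section 1.4]{EMM}. For abelian groups $\mathcal W^{(2)}=K$ by a theorem of Hall~\cite{hall}. This equality fails in general~\cite{aliabadi}, but a much easier statement suffices. The moves $t_j(g)$ in its proof are essentially those of~\cite[Proposition 8]{T2}, while identity~(\ref{comm}) takes the place of the D\'enes--Hermann theorem.

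\begin{lemma}\label{generate}
The subgroup $H$ of $G^n$ generated by $\mathcal W^{(2)}$ equals $K$.
\end{lemma}

\begin{proof}
Since $\sigma^2=1$, we have $H\subseteq K$. For $2\le j\le n$, let $t_j(g)$ be the tuple with $g$ in position $1$, $g^{-1}$ in position $j$, and $e$ elsewhere. It lies in $H$. Indeed, for $g\ne e$ take a permutation $W$ with $w_1=g$ and $w_j=e$, and swap these two entries to get $\widetilde W$; then $t_j(g)=W\widetilde W^{-1}$. For all $g,h\in G$ and $V\in G^n$,
\begin{align}
t_2(g)\,t_2(h)\,t_2(g^{-1}h^{-1})&=(ghg^{-1}h^{-1},e,\ldots,e),\label{comm}\\
V\,t_2(v_2)\cdots t_n(v_n)&=(v_1v_2\cdots v_n,e,\ldots,e).\label{sweep}
\end{align}
By~(\ref{comm}), $H$ contains $(c,e,\ldots,e)$ for every $c\in G'$. By~(\ref{sweep}), it then contains every $V\in K$.
\end{proof}

\begin{utv}\label{groupdiag}
Let $G$ be a group and $U,V\in G^n$. If $\Pi(V)\ne\Pi(U)\sigma^d$, then $T_{U,V}(d)=0$. For the remaining $d$,
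$$T_{U,V}(d)=\frac{n!^d}{|G'|n^{n-1}}(1+o(1)).$$
\end{utv}

\begin{proof}
The number $T_{U,V}(d)$ counts the representations of $U^{-1}V$ as a product of $d$ permutations. Apply Lemma~\ref{mixing} with $S=\mathcal W$ and $m=2$. By Lemma~\ref{generate}, the coset in question is $\Pi^{-1}(\sigma^d)$.
\end{proof}

It remains to express the equality $\sigma=1$ through Sylow subgroups. This standard fact goes back to~\cite{HP}.

\begin{lemma}\label{sylow}
We have $\sigma=1$ if and only if $G$ satisfies the Hall--Paige condition.
\end{lemma}

\begin{proof}
We have $\sigma=z^{|G'|}$, where $z$ is the product of all elements of $G/G'$. After cancelling inverse pairs, $z$ is the product over the subgroup $\{a : a^2=1\}\cong\mathbb Z_2^k$, so $z$ is an involution if $k=1$ and is trivial otherwise. Thus $\sigma\ne1$ exactly when $|G'|$ is odd and $G/G'$ has a nontrivial cyclic Sylow $2$-subgroup.

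When $|G'|$ is odd, $G$ and $G/G'$ have isomorphic Sylow $2$-subgroups. So we only need to check that $|G'|$ is odd whenever $G$ has a cyclic Sylow $2$-subgroup $P$. By Burnside's theorem~\cite[Corollary 5.14]{isaacs}, such a group has a normal subgroup of odd order with quotient isomorphic to $P$, and this subgroup contains $G'$.
\end{proof}

\section{Diagonals in iterated quasigroups}\label{quasisec}

This section is not needed for Theorem~\ref{groupth}. Let $G$ be an arbitrary quasigroup. The group $\Sym(G)^n$ acts on $G^n$ entrywise, and we write the action on the right. For $W\in\mathcal W$ put $R_W=(R_{w_1},\ldots,R_{w_n})$, so that $UR_W=U*W$.

We use Lemma~\ref{mixing} for the set $S=\{R_W : W\in\mathcal W\}$ of size $n!$ and for $m=n!$, so that $s^m=1$ for all $s\in S$. Let $H$ be the subgroup generated by $S^{(m)}$. It contains $s^{-1}\tilde s=s^{m-1}\tilde s$ for all $s,\tilde s\in S$. Taking two permutations that differ by a swap, we see that for all $x,y\in G$ and all positions $i\ne j$ the group $H$ contains the element with
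\begin{equation}\label{swap}
R_x^{-1}R_y\text{ in position }i,\qquad R_y^{-1}R_x\text{ in position }j,\qquad 1\text{ elsewhere.}
\end{equation}

The \textit{line} $V_j^*$ is the set of $n$ tuples that agree with $V$ outside position $j$. The next lemma is our counterpart of~\cite[Propositions 1--3]{T2}.

\begin{lemma}\label{lines}
Every orbit $Y$ of $H$ on $G^n$ meets every line in exactly $|Y|/n^{n-1}$ tuples.
\end{lemma}

\begin{proof}
For fixed $u,x\in G$, the element $uR_x^{-1}R_y$ runs through $G$ together with $y$. So the elements~(\ref{swap}) can give the $i$-th entry of a tuple any value, while disturbing only the $j$-th entry. Hence, for fixed $j$, the group $H$ permutes the $n^{n-1}$ lines $V_j^*$ transitively. These lines partition $G^n$, and $Y$ is invariant under $H$, so they contain equal parts of $Y$.
\end{proof}

Fix $U\in G^n$ and $s\in S$, and consider the $H$-orbits $Y_d=Us^dH$.

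\begin{utv}\label{quasidiag}
There is an integer $r$, $1\le r\le n$, such that every $Y_d$ meets every line in exactly $r$ tuples. If $V\notin Y_d$, then $T_{U,V}(d)=0$, and for $V\in Y_d$
$$T_{U,V}(d)=\frac{n!^d}{rn^{n-1}}(1+o(1)).$$
\end{utv}

\begin{proof}
By Lemma~\ref{mixing}, $Y_d=UHs^d=Y_0s^d$. So all $Y_d$ have the same size, and Lemma~\ref{lines} gives the first claim with $|Y_d|=rn^{n-1}$.

The number $T_{U,V}(d)$ counts the sequences of $d$ elements of $S$ whose product sends $U$ to $V$. The coset $s^dH$ has $|H|/|Y_d|$ elements sending $U$ to $V$ if $V\in Y_d$, and none otherwise. Now apply Lemma~\ref{mixing}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{groupth}]
Sum Proposition~\ref{groupdiag} over the $n!$ permutations $V$, with $U=\mathbb W$. Since $\Pi(V)=\Pi(U)$, we get $T(d)=0$ when $\sigma^d\ne1$, and the required asymptotics when $\sigma^d=1$.

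For even $d$, transversals exist by Lemma~\ref{twosteps}. Let $d$ be odd. If the Hall--Paige condition fails, then $\sigma^d=\sigma\ne1$ by Lemma~\ref{sylow}, so $T(d)=0$. If it holds, then $T(1)>0$ by Theorem~\ref{HPth}, and $T(d)>0$ by Lemma~\ref{twosteps}.
\end{proof}

From now on, $Y_d$ and $r$ are those of Proposition~\ref{quasidiag} for $U=\mathbb W$.

\begin{proof}[Proof of Theorem~\ref{quasith}]
By Lemma~\ref{twosteps}, $\mathcal W\subseteq Y_2$ and $Y_d$ meets $Y_{d+2}$. Distinct orbits are disjoint, so $Y_{d+2}=Y_d$ and $\mathcal W\subseteq Y_0$. Summing Proposition~\ref{quasidiag} over $V\in\mathcal W$, we get $T(d)=0$ when $Y_d\ne Y_0$, and the required asymptotics when $Y_d=Y_0$. The two alternatives of the theorem are the cases $Y_1=Y_0$ and $Y_1\ne Y_0$.

For a loop $G$, the commutator subloop $G'$ is the smallest normal subloop whose quotient is an abelian group. So the homomorphism $\Pi$ and the element $\sigma$ of Section~\ref{groupsec} are still defined. The type of every $\mathbb W$-diagonal in $G[d]$ lies in the set $\Pi^{-1}(\sigma^{d+1})$ of size $|G'|n^{n-1}$. For large $d$ these types fill $Y_d$, whence $r\le|G'|$.
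\end{proof}

\begin{proof}[Proof of Theorem~\ref{nearth}]
Suppose that $Y_d$ contains $\alpha$ permutations and $\beta$ tuples with exactly $n-1$ distinct entries. Count the triples $(W,j,V)$ with $W\in\mathcal W$ and $V\in W_j^*\cap Y_d$. Each pair $(W,j)$ occurs in $r$ triples. A permutation $V\in Y_d$ occurs in $n$ triples. A tuple $V\in Y_d$ with exactly $n-1$ distinct entries occurs in two, since $j$ must be a position of the repeated symbol and then $W$ is determined. No other $V$ occurs. Therefore
$$n\alpha+2\beta=rn\cdot n!.$$
By the previous proof, for large $d$ we have $\alpha=n!$ if $T(d)>0$ and $\alpha=0$ otherwise. In both cases $\alpha+\beta=c(G,d)\,n!>0$. Proposition~\ref{quasidiag} now gives the asymptotics of $N(d)$, and with it $N(d)>0$ for large $d$. Finally, if $N(1)>0$, then $N(d)>0$ for all $d$ by Lemma~\ref{twosteps}.
\end{proof}

\subsection{The value of the constant $r$}

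To find $r$, we extend Lemma~\ref{generate} to the group $H$ of Section~\ref{quasisec}. We use the familiar device of taking commutators of elements whose supports share only one position.

\begin{lemma}\label{quasigenerate}
The group $H$ equals $L=\{(a_1,\ldots,a_n)\in D^n : a_1\cdots a_n\in D'\}$.
\end{lemma}

\begin{proof}
Fix $z\in G$ and put $\rho=(R_z,\ldots,R_z)$. Both $\rho$ and $D^n$ normalize $L$. The elements of $\rho^{-1}S$ lie in $D^n$ and are rearrangements of one tuple, so they belong to one coset of $L$. Hence $S\subseteq sL=Ls$ and $S^{(m)}\subseteq s^mL=L$. Thus $H\subseteq L$.

For $i\ne j$, let $H_{ij}$ consist of the elements of $H$ that are trivial outside positions $i$ and $j$. By Lemma~\ref{mixing}, $S$ normalizes $H$ and therefore $H_{ij}$. So the projection of $H_{ij}$ to position $i$ is a subgroup of $D$ normalized by all right translations. By~(\ref{swap}), it equals $D$.

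It follows that $D'\times1\times\cdots\times1\subseteq H$. Indeed, for $n\ge3$ this subgroup is $[H_{12},H_{13}]$, and for $n=2$ it is trivial. Any element of $L$ can be multiplied by elements of $H_{21},\ldots,H_{n1}$ so that positions $2,\ldots,n$ become trivial. The result is still in $L$, so it lies in $D'\times1\times\cdots\times1$. Thus $L\subseteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rth}]
Let $u\in G$. By the proof of Lemma~\ref{twosteps}, $Y_1$ is the orbit of $(u,\ldots,u)$. So $r$ is the number of values $ua_1$, where $(a_1,\ldots,a_n)\in L$ and $a_2,\ldots,a_n$ fix $u$. Each such value equals $ua_2\cdots a_na_1$ and so lies in $uD'$. Conversely, all of $uD'$ is obtained with $a_2=\cdots=a_n=1$. Hence $r=|uD'|$.

Let $G$ be a loop with identity $e$. Then $R_e=1$ and $D=M$. The group $M$ acts on the abelian group $G/G'$ by translations, so $eD'\subseteq G'$. For the converse, let $M_e$ be the stabilizer of $e$ and put $B=M_eD'$. This subgroup is normal in $M$ with abelian quotient. Since $R_xR_yR_{x*y}^{-1}\in M_e$, the map $x\mapsto R_xB$ is a homomorphism from $G$ to $M/B$, and its kernel must contain $G'$. So every $x\in G'$ satisfies $x=eR_x\in eB=eD'$. Thus $r=|eD'|=|G'|$.
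\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{mixing} shows that all the terms $o(1)$ above decay exponentially in $d$. We have not tried to optimize the rate.

The orbits of $H$ on $G^n$ are the sets called units in~\cite{T2}, where it is suggested that for a general quasigroup they may have no description by an algebraic invariant. Lemma~\ref{quasigenerate} shows that they depend only on the action of the displacement group on $G$.

\begin{thebibliography}{99}

\bibitem{aliabadi} M. Aliabadi, A nonabelian twist on differences of bijections, arXiv:2605.16478.

\bibitem{BS} M. Bonatto, D. Stanovsk\'y, Commutator theory for racks and quandles, arXiv:1902.08980.

\bibitem{bray} J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga, H. Zhang, The Hall--Paige conjecture, and synchronization for affine and diagonal groups, \textit{J. Algebra} 545 (2020), 27--42.

\bibitem{DH} J. D\'enes, P. Hermann, On the product of all elements in a finite group, \textit{Ann. Discrete Math.} 15 (1982), 105--109.

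\bibitem{EMM} S. Eberhard, F. Manners, R. Mrazovi\'c, An asymptotic for the Hall--Paige conjecture, \textit{Adv. Math.} 404 (2022); arXiv:2003.01798.

\bibitem{evans} A. B. Evans, The admissibility of sporadic simple groups, \textit{J. Algebra} 321 (2009), 105--116.

\bibitem{hall} M. Hall, A combinatorial problem on abelian groups, \textit{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{HP} M. Hall, L. J. Paige, Complete mappings of finite groups, \textit{Pacific J. Math.} 5 (1955), 541--549.

\bibitem{isaacs} I. M. Isaacs, \textit{Finite Group Theory}, Amer. Math. Soc., Providence, 2008.

\bibitem{KI} Y. Kawada, K. It\^o, On the probability distribution on a compact group. I, \textit{Proc. Phys.-Math. Soc. Japan} 22 (1940), 977--998.

\bibitem{pula} K. Pula, Products of all elements in a loop and a framework for non-associative analogues of the Hall--Paige conjecture, \textit{Electron. J. Combin.} 16 (2009), R57.

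\bibitem{T1} A. A. Taranenko, Transversals, plexes, and multiplexes in iterated quasigroups, arXiv:1709.03071.

\bibitem{T2} A. A. Taranenko, Transversals, near transversals, and diagonals in iterated groups and quasigroups, arXiv:2006.03786.

\bibitem{wanless} I. M. Wanless, Transversals in Latin squares, \textit{Quasigroups Related Systems} 15 (2007), 169--190; arXiv:0903.5142.

\bibitem{wilcox} S. Wilcox, Reduction of the Hall--Paige conjecture to sporadic simple groups, \textit{J. Algebra} 321 (2009), 1407--1428.

\end{thebibliography}

\end{document}
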